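\documentclass{amsart}

\title[Twisted indicators and simple projective modules]
{Twisted indicators of Hopf algebras and simple projective modules of Drinfeld doubles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\begin{abstract}
We twist the zeroth indicator of the regular representation of a finite-dimensional Hopf algebra $H$ by grouplike elements of $H$ and $H^*$. The resulting numbers detect simple projective modules of the Drinfeld double $D(H)$. We show that $D(H)$ has such a module whenever $4\nmid\dim H$, and we construct a complex Hopf algebra of dimension $128$ whose double has none. Thus a factorizable Hopf algebra need not have a Steinberg module.
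\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In \cite[Corollary~3.6]{CW}, Cohen and Westreich proved that every finite-dimensional factorizable ribbon Hopf algebra over $\C$ has a simple projective module. For small quantum groups this is the Steinberg module. Gainutdinov and Runkel \cite[Theorem~1.2]{GR} extended the result to factorizable finite tensor categories with a pivotal structure. Recently, Etingof, Gelaki, Nikshych and Ostrik \cite[Theorem~B]{EGNO} removed the pivotal hypothesis when the Frobenius-Perron dimension has odd norm. In particular, the Drinfeld double $D(H)$ has a simple projective module if $\dim H$ is odd. Simple projective objects are also the main tool in their classification of tensor categories of prime dimension.

These results leave the following problem, which to our knowledge has been open: does every factorizable Hopf algebra over $\C$, or at least every Drinfeld double, have a simple projective module? In this paper we answer it in the negative.

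Our method is based on indicators of the regular representation. Kashina, Montgomery and Ng \cite{KMN} studied the numbers $\nu_n(H)=\Tr(S\circ P_{n-1})$, where $S$ is the antipode and $P_m$ is the $m$-th Sweedler power map. Shimizu \cite{Shi} extended them to all integers $n$. The zeroth indicator is $\nu_0(H)=\Tr(S^2)$. By the work of Larson and Radford \cite{LR}, it is non-zero exactly when $H$ is semisimple, that is, when the trivial $D(H)$-module is projective.

For grouplike elements $h\in H$ and $\gamma\in H^*$, we define a twisted version $\nu_0(H;h,\gamma)$. We show that it plays the same role for the $D(H)$-module $L(h,\gamma)$ that Radford \cite{Rad03} attached to the pair $(h,\gamma)$: the indicator is non-zero if and only if $L(h,\gamma)$ is projective, and then $L(h,\gamma)$ is simple (Theorem~\ref{thm:criterion}). This criterion gives results in both directions.

\begin{theorem}
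\label{thm:main}
We work over $\C$.
\begin{enumerate}
\item[(a)] For every positive multiple $n$ of $128$, there is a Hopf algebra $H$ of dimension $n$ such that $D(H)$ has no simple projective module.
\item[(b)] If $H$ is a finite-dimensional Hopf algebra with $4\nmid\dim H$, then $D(H)$ has a simple projective module.
\end{enumerate}
\end{theorem}

Every Drinfeld double is factorizable. Hence (a) shows that the pivotal hypothesis of \cite{GR} and the parity hypothesis of \cite{EGNO} cannot both be dropped, even for the center of the representation category of a Hopf algebra. Part (b) extends the existence theorem for doubles from odd to twice odd dimension.

The Hopf algebras in (a) are bosonizations of quantum linear spaces, and in that class the number $128$ is optimal (Theorem~\ref{thm:sharp}). The closest earlier examples are those of Halbig \cite{Hal}, who found quantum linear spaces of rank two whose bosonizations have no pair in involution. Our examples also rest on a parity obstruction. However, the absence of a pair in involution is not enough: we shall see that in rank two a simple projective module always exists. An obstruction of the same kind is familiar for quantum groups that are not simply connected, where the Steinberg weight need not lie in the character lattice (cf.\ \cite{Neg}).

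The plan is as follows. Section~\ref{sec:prelim} collects formulae for integrals and recalls two families of Yetter-Drinfeld modules. In Section~\ref{sec:criterion} we introduce the twisted indicators and prove the projectivity criterion. Section~\ref{sec:existence} contains the proof of Theorem~\ref{thm:main}~(b). In Section~\ref{sec:examples} we compute the indicators of quantum linear spaces and prove Theorem~\ref{thm:main}~(a). Section~\ref{sec:sharp} shows that $128$ is optimal for these algebras and ends with a question.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Integrals}

All vector spaces are finite-dimensional over $\C$. For the general theory of Hopf algebras we refer to \cite{RadBook}. Let $H$ be a Hopf algebra. We write $\Delta(x)=x_1\otimes x_2$ and denote by $G(H)$ the group of grouplike elements. Thus $G(H^*)$ is the group of algebra maps $H\to\C$.

Fix a left integral $\Lambda\in H$ and a right integral $\lambda\in H^*$ with $\lambda(\Lambda)=1$. There are $\alpha\in G(H^*)$ and $g\in G(H)$ such that, for all $x\in H$,
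\begin{equation*}
x\Lambda=\varepsilon(x)\Lambda,\quad \Lambda x=\alpha(x)\Lambda,\quad
\lambda(x_1)x_2=\lambda(x)1,\quad x_1\lambda(x_2)=\lambda(x)g.
\end{equation*}
The bilinear form $(x,y)\mapsto\lambda(xy)$ is non-degenerate. We use the following identities of Radford \cite{Rad94}. For $x,y\in H$ and $f\in\End_\C(H)$,
\begin{gather}
\lambda(x\Lambda_1)S(\Lambda_2)=x,\qquad
\Tr(f)=\lambda\bigl(f(S(\Lambda_2))\Lambda_1\bigr),\label{eq:trace}\\
\lambda(xy)=\lambda(\eta(y)x),\qquad\text{where }\eta(y)=\alpha(y_1)S^2(y_2).\label{eq:nakayama}
\end{gather}
The map $\eta$ is an algebra automorphism.

The functional $\lambda\circ S^2$ is a right integral, so it is a multiple of $\lambda$. Putting $x=1$ in \eqref{eq:nakayama} determines the scalar:
\begin{equation}
\label{eq:lambdaS2}
\lambda\circ S^2=\alpha(g)^{-1}\lambda.
\end{equation}
Finally, Radford's formula \cite{Rad76} reads
\begin{equation}
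\label{eq:S4}
S^4(y)=\alpha^{-1}(y_1)\,gy_2g^{-1}\,\alpha(y_3).
\end{equation}
In particular, $S$ has finite order.

\subsection{Yetter-Drinfeld modules}

A Yetter-Drinfeld module is a left $H$-module $V$ with a left coaction $\delta(v)=v_{-1}\otimes v_0$ satisfying
\begin{equation*}
\delta(xv)=x_1v_{-1}S(x_3)\otimes x_2v_0 .
\end{equation*}
We identify Yetter-Drinfeld modules with $D(H)$-modules. The algebra $D(H)$ is free of rank $\dim H$ as a right module over its subalgebra $H$.

The double is unimodular and the square of its antipode is inner. Hence it is a symmetric algebra (see \cite{Lor}). So its projective modules are injective, and an indecomposable projective module has its head isomorphic to its socle. It follows that \emph{a projective $D(H)$-module whose endomorphism algebra is $\C$ is simple}.

Let $h\in G(H)$ and $\gamma\in G(H^*)$. We use two Yetter-Drinfeld structures on the space $H$ (cf.\ \cite{Rad03}):
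\begin{itemize}
\item $N_h$ has the left regular action and the coaction $\delta(x)=x_1hS(x_3)\otimes x_2$.
\item $M_\gamma$ has the coaction $\Delta$ and the action $x\cdot y=\gamma(x_2)\,x_1yS(x_3)$.
\end{itemize}
Write $\C_\gamma$ for the one-dimensional $H$-module given by $\gamma$.

\begin{lemma}
\label{lem:universal}
Put $\beta=\gamma\alpha^{-1}$. For every Yetter-Drinfeld module $V$, the following maps are isomorphisms:
\begin{enumerate}
\item[(a)] $\Hom_{D(H)}(N_h,V)\to\{v\in V\mid\delta(v)=h\otimes v\}$, $u\mapsto u(1)$.
\item[(b)] $\Hom_{D(H)}(V,M_\gamma)\to\Hom_H(V,\C_\gamma)$, $u\mapsto\varepsilon\circ u$.
\item[(c)] $\Hom_{D(H)}(M_\gamma,V)\to\{v\in V\mid xv=\beta(x)v\text{ for all }x\in H\}$, $u\mapsto u(\Lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inverse in (a) sends $v$ to the map $x\mapsto xv$. The inverse in (b) sends $\xi$ to the map $v\mapsto v_{-1}\xi(v_0)$. Both are morphisms by the Yetter-Drinfeld condition.

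For (c), note that
\begin{equation*}
x\cdot\Lambda=\gamma(x_1)\alpha(S(x_2))\Lambda=\beta(x)\Lambda
\end{equation*}
in $M_\gamma$. Hence there is a morphism $D(H)\otimes_H\C_\beta\to M_\gamma$ with $1\otimes1\mapsto\Lambda$. By \eqref{eq:trace}, the element $\Lambda$ generates $M_\gamma$ as a comodule, so this morphism is surjective. Both modules have dimension $\dim H$, so it is an isomorphism. Now (c) is Frobenius reciprocity.
\end{proof}

The solutions of $\Delta(x)=h\otimes x$ in $H$ are the multiples of $h$. By Lemma~\ref{lem:universal}~(a), the space $\Hom_{D(H)}(N_h,M_\gamma)$ is therefore spanned by
\begin{equation*}
\varphi\colon N_h\to M_\gamma,\qquad \varphi(x)=x\cdot h .
\end{equation*}
We denote the image of $\varphi$ by $L(h,\gamma)$. An endomorphism of $L(h,\gamma)$ is determined by the morphism $N_h\to M_\gamma$ that it induces. Thus
\begin{equation}
\label{eq:end}
\End_{D(H)}(L(h,\gamma))=\C .
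\end{equation}

\section{Twisted indicators}
\label{sec:criterion}

\subsection{The projectivity criterion}

\begin{definition}
For $h\in G(H)$ and $\gamma\in G(H^*)$, define an algebra automorphism $\sigma_{h,\gamma}$ of $H$ by
\begin{equation*}
\sigma_{h,\gamma}(y)=\gamma(y_1)\,hS^2(y_2)h^{-1}\,\gamma^{-1}(y_3).
\end{equation*}
The \emph{twisted zeroth indicator} is $\nu_0(H;h,\gamma)=\Tr(\sigma_{h,\gamma})$.
\end{definition}

We have $\nu_0(H;1,\varepsilon)=\Tr(S^2)$. The pair $(h,\gamma)$ is called a \emph{pair in involution} if $\sigma_{h,\gamma}=\id$, and then the indicator equals $\dim H$.

Fix $h$ and $\gamma$, and keep the notation $\beta=\gamma\alpha^{-1}$. The elements $v\in H$ with $xv=\beta(x)v$ for all $x$ form the image of $\C\Lambda$ under the algebra automorphism $y\mapsto y_1\beta^{-1}(y_2)$. By Lemma~\ref{lem:universal}~(c), the space $\Hom_{D(H)}(M_\gamma,N_h)$ is one-dimensional. It is spanned by the morphism $\psi$ with
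\begin{equation*}
\psi(\Lambda)=\Lambda_1\beta^{-1}(\Lambda_2).
\end{equation*}
The indicator appears as an eigenvalue of $\varphi\psi$.

\begin{lemma}
\label{lem:eigenvalue}
Let $e=\varphi\psi\in\End_{D(H)}(M_\gamma)$. For each $k\in G(H)$ we have $e(k)=t_k\,k$, where
\begin{equation*}
t_k=\alpha(h)\,\Tr\bigl(y\mapsto\sigma_{h,\gamma}(y)\,hk^{-1}\bigr).
\end{equation*}
\end{lemma}

\begin{proof}
Since $e$ is colinear, $\Delta(e(k))=k\otimes e(k)$. Hence $e(k)=t_kk$ with $t_k=\varepsilon(e(k))$. The first identity in \eqref{eq:trace} gives $k=\lambda(k^{-1}\Lambda_1)\Lambda_2$. Using colinearity again, we get
\begin{equation*}
t_k=\lambda(k^{-1}e(\Lambda)).
\end{equation*}
Put $F(y)=\beta(y_1)y_2\gamma^{-1}(y_3)$. Then
\begin{equation*}
e(\Lambda)=\psi(\Lambda)\cdot h
=\Lambda_1h\,\gamma(\Lambda_2)S(\Lambda_3)\beta^{-1}(\Lambda_4)
=\Lambda_1\,hF(S(\Lambda_2)).
\end{equation*}
By \eqref{eq:nakayama} and then \eqref{eq:trace},
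\begin{equation*}
t_k=\lambda\bigl(\eta(hF(S(\Lambda_2)))\,k^{-1}\Lambda_1\bigr)
=\Tr\bigl(y\mapsto\eta(hF(y))\,k^{-1}\bigr).
\end{equation*}
We have $\eta(h)=\alpha(h)h$. Since $\beta\alpha=\gamma$, we also have
\begin{equation*}
\eta(F(y))=\gamma(y_1)S^2(y_2)\gamma^{-1}(y_3).
\end{equation*}
Therefore $\eta(hF(y))k^{-1}=\alpha(h)\,\sigma_{h,\gamma}(y)\,hk^{-1}$, which proves the lemma.
\end{proof}

Taking $k=h=\varphi(1)$, we obtain
\begin{equation}
\label{eq:sandwich}
\varphi\psi\varphi=\alpha(h)\,\nu_0(H;h,\gamma)\,\varphi .
\end{equation}

\begin{theorem}
\label{thm:criterion}
The following are equivalent:
\begin{enumerate}
\item[(a)] $\nu_0(H;h,\gamma)\neq0$.
\item[(b)] $L(h,\gamma)$ is a projective $D(H)$-module.
\item[(c)] $L(h,\gamma)$ is a simple projective $D(H)$-module.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $L=L(h,\gamma)$ and $t=\alpha(h)\nu_0(H;h,\gamma)$. The equivalence of (b) and (c) follows from \eqref{eq:end}.

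Suppose that $t\neq0$. By \eqref{eq:sandwich}, the map $r=t^{-1}\varphi\psi\colon M_\gamma\to L$ is the identity on $L$. So $t^{-1}\psi|_L$ splits the surjection $N_h\to L$. As $N_h$ is free over $H$, the module $L$ is projective over $H$.

Let $\pi\colon V\to L$ be a surjection of $D(H)$-modules, and choose an $H$-linear section $s$. The vector $v=s(r(\Lambda))$ satisfies $xv=\beta(x)v$ for all $x\in H$. By Lemma~\ref{lem:universal}~(c), there is a morphism $u\colon M_\gamma\to V$ with $u(\Lambda)=v$. The morphisms $\pi u$ and $r$ agree on $\Lambda$, so they are equal. Hence $u|_L$ is a $D(H)$-linear section of $\pi$. This proves (b).

Conversely, suppose that $L$ is projective. Then it is also injective, so both $N_h\to L$ and $L\to M_\gamma$ split. Composing the two splittings, we get a morphism $\psi'\colon M_\gamma\to N_h$ with $\varphi\psi'\varphi=\varphi$. Since $\psi'$ is a multiple of $\psi$, equation \eqref{eq:sandwich} shows that $t\neq0$.
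\end{proof}

The vanishing of one indicator forces the vanishing of further traces.

\begin{corollary}
\label{cor:vanishing}
If $\nu_0(H;h,\gamma)=0$, then $\Tr(y\mapsto\sigma_{h,\gamma}(y)a)=0$ for every $a\in G(H)$.
\end{corollary}

\begin{proof}
By \eqref{eq:sandwich} we have $e^2=0$. Hence all the eigenvalues $t_k$ of Lemma~\ref{lem:eigenvalue} are zero. Take $k=a^{-1}h$.
\end{proof}

\subsection{Graded Hopf algebras over abelian groups}

For some Hopf algebras, Theorem~\ref{thm:criterion} accounts for all simple projective modules. The parametrization used in the next proof is due to Radford \cite{Rad03}.

\begin{corollary}
\label{cor:graded}
Let $H=\bigoplus_{i\ge0}H_i$ be a graded Hopf algebra with $H_0=\C G$, where $G$ is an abelian group. Then $(h,\gamma)\mapsto L(h,\gamma)$ is a bijection from
\begin{equation*}
\{(h,\gamma)\in G\times\widehat G\mid\nu_0(H;h,\gamma)\neq0\}
\end{equation*}
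to the set of isomorphism classes of simple projective $D(H)$-modules.
\end{corollary}

\begin{proof}
The ideal $H_{>0}$ is nilpotent, and the coradical of $H$ is $H_0$. Hence all simple modules and simple comodules of $H$ are one-dimensional, $G(H)=G$ and $G(H^*)=\widehat G$.

Let $V$ be a simple $D(H)$-module. It has a one-dimensional subcomodule and a one-dimensional quotient $H$-module. By Lemma~\ref{lem:universal}, there are a surjection $N_h\to V$ and an injection $V\to M_\gamma$ for some $h$ and $\gamma$. Their composite is a non-zero multiple of $\varphi$, so $V\cong L(h,\gamma)$.

The pair is determined by $V$. Indeed, $a\cdot h=\gamma(a)h$ for $a\in G$, and $H_{>0}\cdot h\subset H_{>0}$. So $L(h,\gamma)\subset\C h+H_{>0}$. It follows that $\C h$ is the only one-dimensional subcomodule of $L(h,\gamma)$, and $G$ acts on it by $\gamma$. The assertion now follows from Theorem~\ref{thm:criterion}.
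\end{proof}

\section{Existence of simple projective modules}
\label{sec:existence}

In this section $H$ is arbitrary. By \eqref{eq:S4}, for every $j\ge0$ we have
\begin{equation}
\label{eq:powers}
S^{2(2j+1)}=\sigma_{g^j,\alpha^{-j}} .
\end{equation}
Let $n=2j+1$ be the odd part of the order of $S$. Put $T=S^n$ and $\sigma=T^2$. The order of $T$ is a power of two, and $T$ reverses both the multiplication and the comultiplication. By \eqref{eq:powers} and Theorem~\ref{thm:criterion}, the double has a simple projective module as soon as $\Tr(\sigma)\neq0$. We study the consequences of $\Tr(\sigma)=0$.

\begin{lemma}
\label{lem:index}
If $\Tr(\sigma)=0$, then $\dim H$ is divisible by $2|G(H)|$ and by $2|G(H^*)|$.
\end{lemma}

\begin{proof}
Let $p=|G(H)|^{-1}\sum_{a\in G(H)}a$. The automorphism $\sigma$ fixes the idempotent $p$, so it preserves $Hp$. By Corollary~\ref{cor:vanishing},
\begin{equation*}
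\Tr(\sigma|_{Hp})=\Tr(y\mapsto\sigma(y)p)=0 .
\end{equation*}
The eigenvalues of $\sigma$ are roots of unity of $2$-power order. They are congruent to $1$ modulo any prime above $2$, so $\dim Hp$ is even. By the Nichols-Zoeller theorem \cite{NZ}, we have $\dim Hp=\dim H/|G(H)|$. This proves the first claim.

The antipode of $H^*$ is the transpose of $S$, so the same argument applies to $H^*$.
\end{proof}

The next lemma adapts the parity argument that Ng \cite{Ng} used for antipodes of $2$-power order.

\begin{lemma}
\label{lem:parity}
Suppose that $G(H)$ and $G(H^*)$ have odd order. If $\Tr(\sigma)=0$, then $4$ divides $\dim H$.
\end{lemma}

\begin{proof}
By \eqref{eq:S4}, the order of $S^4$ is odd. Hence $T^4=\id$. Let $H^\pm$ be the $(\pm1)$-eigenspaces of $\sigma$.

We first find an eigenvector of $T$ in $H^*$. For $a\in G(H)$, put $\mu_a(x)=\lambda(a^{-1}x)$. The functionals $\mu$ with $\mu(x_1)x_2=\mu(x)a$ for all $x$ are exactly the multiples of $\mu_a$. Moreover, $x_1\mu_a(x_2)=\mu_a(x)ag$. Since $T$ reverses the comultiplication,
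\begin{equation*}
\mu_a(T(x_1))\,T(x_2)=\mu_a(T(x))\,ag .
\end{equation*}
Applying $T^{-1}$, we see that $\mu_a\circ T$ is a multiple of $\mu_{(ag)^{-1}}$.

As $g$ has odd order, we can choose $a\in\langle g\rangle$ with $a^2=g^{-1}$. Then $\mu=\mu_a$ satisfies $\mu\circ T=c\mu$ for some scalar $c$ with $c^4=1$. By \eqref{eq:lambdaS2}, the number $c^2=\alpha(g)^{-n}$ has odd order. Hence $c=\pm1$.

The bilinear form $B(x,y)=\mu(xT(y))$ is non-degenerate, and
\begin{equation*}
B(x,y)=c\,\mu\bigl(T(xT(y))\bigr)=c\,\mu(\sigma(y)T(x))=c\,B(\sigma(y),x).
\end{equation*}
Using this twice gives $B(x,y)=B(\sigma(x),\sigma(y))$. So $H^+$ and $H^-$ are orthogonal, and $B$ is non-degenerate on each of them. On the $(-c)$-eigenspace of $\sigma$ the form is skew-symmetric, so that eigenspace has even dimension. If $\Tr(\sigma)=0$, then $\dim H^+=\dim H^-$, and therefore $4$ divides $\dim H$.
\end{proof}

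The following theorem contains Theorem~\ref{thm:main}~(b).

\begin{theorem}
\label{thm:existence}
Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $\dim H/|G(H)|$ or $\dim H/|G(H^*)|$ is odd.
\item[(b)] $\dim H$ is not divisible by $4$.
\end{enumerate}
Then $L(g^j,\alpha^{-j})$ is a simple projective $D(H)$-module.
\end{theorem}

\begin{proof}
It suffices to show that $\Tr(\sigma)\neq0$. Suppose that $\Tr(\sigma)=0$. Lemma~\ref{lem:index} excludes (a). If $G(H)$ or $G(H^*)$ has even order, the same lemma excludes (b). Otherwise (b) is excluded by Lemma~\ref{lem:parity}.
\end{proof}

\section{Examples}
\label{sec:examples}

\subsection{Quantum linear spaces}

We recall a construction of Andruskiewitsch and Schneider \cite{AS}. Let $G$ be a finite abelian group. A \emph{datum of rank $r$} over $G$ consists of elements $g_1,\dots,g_r\in G$ and characters $\chi_1,\dots,\chi_r\in\widehat G$ such that
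\begin{equation*}
q_i:=\chi_i(g_i)\neq1\quad\text{and}\quad\chi_i(g_j)\chi_j(g_i)=1\quad(i\neq j).
\end{equation*}
Let $N_i=\ord(q_i)$. The associated Hopf algebra $H$ is generated by $\C G$ and $x_1,\dots,x_r$, with relations
\begin{equation*}
ax_i=\chi_i(a)x_ia\quad(a\in G),\qquad x_ix_j=\chi_j(g_i)x_jx_i\quad(i\neq j),\qquad x_i^{N_i}=0 .
\end{equation*}
The elements of $G$ are grouplike, and $\Delta(x_i)=x_i\otimes1+g_i\otimes x_i$. The monomials
\begin{equation}
\label{eq:basis}
x_1^{n_1}\cdots x_r^{n_r}a\qquad(0\le n_i<N_i,\ a\in G)
\end{equation}
form a basis. With $\deg x_i=1$, this Hopf algebra satisfies the hypothesis of Corollary~\ref{cor:graded}.

\begin{proposition}
\label{prop:qls}
For $h\in G$ and $\gamma\in\widehat G$, put $z_i=q_i^{-1}\chi_i(h)\gamma(g_i)$. Then
\begin{equation*}
\nu_0(H;h,\gamma)=|G|\prod_{i=1}^r\bigl(1+z_i+\dots+z_i^{N_i-1}\bigr).
\end{equation*}
\end{proposition}

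\begin{proof}
We have $S^2(x_i)=g_i^{-1}x_ig_i=q_i^{-1}x_i$ and $\gamma(x_i)=0$. Hence $\sigma_{h,\gamma}(x_i)=z_ix_i$. Also, $\sigma_{h,\gamma}$ fixes $G$ pointwise. So the monomial \eqref{eq:basis} is an eigenvector with eigenvalue $z_1^{n_1}\cdots z_r^{n_r}$. Summing the eigenvalues gives the formula.
\end{proof}

\begin{remark}
The same proof applies to the bosonization of any finite-dimensional Nichols algebra over $G$. The indicator is $|G|$ times the multigraded Hilbert series evaluated at $(z_1,\dots,z_r)$. For such algebras, the irreducibility of Verma modules can also be decided by the Shapovalov determinant of Heckenberger and Yamane \cite{HY}.
\end{remark}

\subsection{A Hopf algebra of dimension $128$}

Let $G=\langle a\rangle\times\langle b\rangle$, where $a$ has order $2$ and $b$ has order $4$. Put $\zeta=\sqrt{-1}$ and consider the datum of Table~\ref{tab:datum}.

\begin{table}[ht]
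\begin{tabular}{c|c|cc|cc}
$i$ & $g_i$ & $\chi_i(a)$ & $\chi_i(b)$ & $q_i$ & $N_i$\\ \hline
$1$ & $a$    & $-1$ & $1$     & $-1$    & $2$\\
$2$ & $ab^2$ & $-1$ & $-1$    & $-1$    & $2$\\
$3$ & $b$    & $1$  & $\zeta$ & $\zeta$ & $4$
\end{tabular}
\medskip
\caption{The datum of $H_{128}$}
\label{tab:datum}
\end{table}

This is a datum, because
\begin{equation*}
\chi_1(g_2)=\chi_2(g_1)=-1,\quad
\chi_1(g_3)=\chi_3(g_1)=1,\quad
\chi_2(g_3)=\chi_3(g_2)=-1 .
\end{equation*}
We denote the associated Hopf algebra by $H_{128}$. Its dimension is $8\cdot2\cdot2\cdot4=128$.

Let $C$ be any finite abelian group, and extend each $\chi_i$ trivially to $C$. The same table is then a datum over $G\times C$, with Hopf algebra $H_{128}\otimes\C C$. Theorem~\ref{thm:main}~(a) follows from the next result.

\begin{theorem}
\label{thm:example}
Let $H=H_{128}\otimes\C C$. All the twisted indicators $\nu_0(H;h,\gamma)$ vanish, and $D(H)$ has no simple projective module.
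\end{theorem}

\begin{proof}
From the table we read
\begin{gather*}
g_1^2=g_2^2=g_3^4=1,\qquad \chi_1^2=\chi_2^2=\chi_3^4=1,\\
g_2=g_1g_3^2,\qquad \chi_2=\chi_1\chi_3^2,\qquad q_2=-q_1q_3^2 .
\end{gather*}
Hence, for every pair $(h,\gamma)$, the numbers of Proposition~\ref{prop:qls} satisfy
\begin{equation*}
z_i^{N_i}=1\quad(i=1,2,3)\qquad\text{and}\qquad z_2=-z_1z_3^2 .
\end{equation*}
By the last equation, some $z_i$ differs from $1$. For this $i$, the factor $1+z_i+\dots+z_i^{N_i-1}$ is zero. Thus $\nu_0(H;h,\gamma)=0$. Corollary~\ref{cor:graded} completes the proof.
\end{proof}

\begin{corollary}
There is a factorizable Hopf algebra over $\C$ of dimension $2^{14}$ with no simple projective module. In particular, the center of a finite tensor category over $\C$ need not contain a simple projective object.
\end{corollary}

\section{The power of two}
\label{sec:sharp}

We end by showing that no quantum linear space gives a smaller power of two.

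\begin{theorem}
\label{thm:sharp}
Let $H$ be the Hopf algebra of a datum of rank $r$ over $G$. If $D(H)$ has no simple projective module, then $r\ge3$ and $128$ divides $\dim H$.
\end{theorem}

We first restate Proposition~\ref{prop:qls}. On $\Gamma=G\times\widehat G$, define
\begin{equation*}
q(h,\gamma)=\gamma(h),\qquad
\langle(h,\gamma),(h',\gamma')\rangle=\gamma(h')\gamma'(h).
\end{equation*}
The pairing is non-degenerate, and $q(\omega\omega')=q(\omega)q(\omega')\langle\omega,\omega'\rangle$. Put $\omega_i=(g_i,\chi_i)$. Then
\begin{equation*}
q(\omega_i)=q_i,\qquad\langle\omega_i,\omega_i\rangle=q_i^2,\qquad\langle\omega_i,\omega_j\rangle=1\quad(i\neq j).
\end{equation*}
Note that $N_i$ divides $\ord(\omega_i)$.

Call a character $\xi$ of $\Gamma$ \emph{good} if, for every $i$, either $\xi(\omega_i)=q_i$ or $\xi(\omega_i)^{N_i}\neq1$. Each character of $\Gamma$ has the form $\langle(h,\gamma),-\rangle$, and then $z_i=q_i^{-1}\xi(\omega_i)$. By Corollary~\ref{cor:graded} and Proposition~\ref{prop:qls}, the double has a simple projective module if and only if there is a good character.

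\begin{lemma}
\label{lem:good}
A good character exists in each of the following cases:
\begin{enumerate}
\item[(a)] $N_i=2$ for all $i$.
\item[(b)] $r\le2$.
\item[(c)] $|G|$ divides $4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The pairing is trivial on the subgroup generated by the $\omega_i$. So $q$ restricts to a character of that subgroup. Any extension of this character to $\Gamma$ is good.

(b) Let $\Gamma_i$ be the cyclic group generated by $\omega_i$. Let $\xi_i$ be its character with $\xi_i(\omega_i)=q_i$. It is faithful exactly when $\ord(\omega_i)=N_i$. If $r=0$ there is nothing to prove, and if $r=1$ any extension of $\xi_1$ is good. Let $r=2$. Up to renumbering, there are three cases.

Suppose that neither $\xi_i$ is faithful. Then the conditions $\xi(\omega_i^{N_i})=1$ define two proper subgroups of $\widehat\Gamma$. A group is not the union of two proper subgroups, and any character outside their union is good.

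Suppose that only $\xi_1$ is faithful. Then $w=\omega_2^{N_2}\neq1$, and any extension $\xi$ of $\xi_1$ with $\xi(w)\neq1$ is good. If $w\in\Gamma_1$, every extension has this property. If $w\notin\Gamma_1$, we can achieve it by multiplying an extension by a suitable character of $\Gamma/\Gamma_1$.

Suppose that both are faithful. An element $\omega_1^s$ of $\Gamma_1\cap\Gamma_2$ is orthogonal to $\omega_1$. Hence $q_1^{2s}=1$, and so $\omega_1^{2s}=1$. Thus $\Gamma_1\cap\Gamma_2$ has order at most two, and the faithful characters $\xi_1$ and $\xi_2$ agree on it. They have a common extension to $\Gamma$, which is good.

(c) By (a), we may assume that $N_1=4$. Then $g_1$ generates $G$ and $\chi_1$ generates $\widehat G$. For $j\neq1$, orthogonality to $\omega_1$ gives $\omega_j=(g_1^s,\chi_1^{-s})$ for some $s$. Since $q_j=q_1^{-s^2}\neq1$, the integer $s$ is odd. Two such elements, with exponents $s$ and $s'$, have pairing $q_1^{-2ss'}=-1$. Hence $r\le2$, and (b) applies.
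\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Write $G=G'\times G''$, where $G'$ is a $2$-group and $G''$ has odd order. This gives an orthogonal decomposition $\Gamma=\Gamma'\times\Gamma''$. Write $\omega_i=\omega_i'\omega_i''$ and $q_i=q_i'q_i''$ accordingly. The order $N_i'$ of $q_i'$ is the $2$-part of $N_i$. The elements $\omega_i'$ with $N_i'>1$ form a datum over $G'$.

We claim that this smaller datum has no good character. Suppose that $\xi'$ is one. Let $\rho\in\Gamma''$ be the square root of $\prod_i\omega_i''$, and put $\xi''=\langle\rho,-\rangle$. Then $\xi''(\omega_i'')^2=(q_i'')^2$. Both roots of unity have odd order, so $\xi''(\omega_i'')=q_i''$.

For $\xi=\xi'\xi''$, the number
\begin{equation*}
z_i=\xi(\omega_i)/q_i=\xi'(\omega_i')/q_i'
\end{equation*}
therefore has $2$-power order. If $z_i^{N_i}=1$, then $z_i^{N_i'}=1$. This forces $z_i=1$, either because $N_i'=1$ or because $\xi'$ is good. So $\xi$ is good, contrary to the hypothesis. The claim follows.

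Apply Lemma~\ref{lem:good} to the datum over $G'$. At least three of the $N_i$ are even, one of them is divisible by $4$, and $8$ divides $|G'|$. Hence $r\ge3$, and $\dim H=|G|\prod_iN_i$ is divisible by $8\cdot4\cdot2\cdot2=128$.
\end{proof}

For general Hopf algebras, Theorem~\ref{thm:main} leaves a gap between $4$ and $128$.

\begin{question}
Let $H$ be a finite-dimensional Hopf algebra over $\C$ such that $D(H)$ has no simple projective module. Must $\dim H$ be divisible by $128$?
\end{question}

\end{document}
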